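\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}^f}
\newcommand{\sh}{\shuffle}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title{Integral--series identities and double shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the linear span of the integral--series identities of Kaneko and Yamamoto equals the ideal generated by the extended double shuffle relations. In particular, the double shuffle relations are linear consequences of the integral--series identities, with no product formula assumed. The proof compares the harmonic antipode with its analogue for the shuffle product. As a consequence, the conjecture of Kaneko and Yamamoto on the relations among multiple zeta values is equivalent to the conjecture of Ihara, Kaneko and Zagier.
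\end{abstract}
\maketitle

\section{Introduction}
\subsection{Multiple zeta values and extended double shuffle relations}
For positive integers $k_1,\ldots,k_r$ with $k_r\ge2$, put
\[
\zeta(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}m_1^{-k_1}\cdots m_r^{-k_r}.
\]
Let $A=\Q\langle x,y\rangle$, $\h^1=\Q\oplus yA$ and $\h^0=\Q\oplus yAx$. We put $e_k=yx^{k-1}$ and identify the index $(k_1,\ldots,k_r)$ with the word $e_{k_1}\cdots e_{k_r}$, so that $\zeta$ is a linear form on $\h^0$. It is multiplicative for the shuffle product $\sh$ and for the harmonic product $*$. For $\bullet\in\{\sh,*\}$, the algebra $(\h^1,\bullet)$ is the polynomial ring $\h^0[y]$, and $\reg_\bullet:\h^1\to\h^0$ takes the constant term.

Let $\cI$ be the ideal of $(\h^0,\sh)$ generated by the extended double shuffle relations
\[
\reg_\sh(u\sh v-u*v),\qquad u\in\h^1,\ v\in\h^0 .
\]
It is also an ideal for $*$, and $\cZ=\h^0/\cI$ is the algebra of formal multiple zeta values. K.~Ihara, M.~Kaneko and D.~Zagier \cite{IKZ} conjectured that $\ker\zeta=\cI$.

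\subsection{The integral--series identity}
Let $\mathbf k=(k_1,\ldots,k_r)$ and $\mathbf l=(l_1,\ldots,l_s)$ be nonempty indices. Separating all orderings of the variables in
\begin{equation}\label{eq:series}
\sum_{0<m_1<\cdots<m_r=n_s\ge\cdots\ge n_1>0}m_1^{-k_1}\cdots m_r^{-k_r}n_1^{-l_1}\cdots n_s^{-l_s}
\end{equation}
gives an element $\mathbf k\circledast\mathbf l^\star\in\h^0$. Now take $s$ chains labelled, from bottom to top, by the letters of the words
\[
(k_1,\ldots,k_{r-1},k_r+l_s),\quad e_{l_{s-1}},\quad\ldots,\quad e_{l_1},
\]
and place the top of each chain above the bottom of the next one. Let $\mu(\mathbf k,\mathbf l)\in\h^0$ be the sum of the words read from the linear extensions of this poset. Its value under $\zeta$ is an integral of the type introduced by S.~Yamamoto \cite{Ya}. The integral--series identity of M.~Kaneko and S.~Yamamoto \cite{KY} says that $\zeta$ vanishes on
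\[
\cV:=\operatorname{span}_\Q\{\mu(\mathbf k,\mathbf l)-\mathbf k\circledast\mathbf l^\star\}.
\]
They conjectured that $\ker\zeta=\cV$, and checked by computer that $\cV$ has the expected dimension up to weight $17$.

This conjecture predicts that the double shuffle relations lie in $\cV$. Two results in that direction are proved in \cite[Section 4]{KY}. For a linear map vanishing on $\cV$, the two product formulas are equivalent to each other. For a map satisfying both product formulas, vanishing on $\cV$ is equivalent to the regularization theorem. Both statements concern multiplicative maps, so they describe only the ideal generated by $\cV$. To our knowledge, it has remained open whether $\cV$ itself contains $u\sh v-u*v$ for all $u,v\in\h^0$.

\subsection{Main results}
We answer this question and determine $\cV$ in every weight.

\begin{Th}\label{th:main}
We have $\cV=\cI$.
\end{Th}

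\begin{Cor}
Every extended double shuffle relation, and every shuffle or harmonic product of such a relation with an element of $\h^0$, is a $\Q$-linear combination of integral--series identities. The conjectures $\ker\zeta=\cV$ and $\ker\zeta=\cI$ are equivalent.
\end{Cor}

Both conjectures include transcendence statements, and we do not prove either of them.

The proof starts by rewriting the integral--series identities with two antipodes $S_\sh$ and $S_*$. For $\sigma=S_\sh S_*$ and $a,b\in\h^0$, they give
\[
a*b\equiv a\sh\sigma(b)\pmod{\cV}.
\]
We then study the largest shuffle ideal contained in $\cV$. An operator identity shows that it contains all relations of weights $4$ and $5$. By induction on the weight, it contains $\cI$ up to multiples of Euler's relation $\epsilon=(1,2)-(3)$. The induction step rests on two rigidity statements for Lie polynomials. Finally, the equality $\sigma(\epsilon)=2\epsilon$ accounts for the multiples of $\epsilon$.

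\begin{Rem}
We use G.~Racinet's theory of the double shuffle Lie algebra $\dmr$ \cite{Ra}. We also use the inertia property of $\dmr$, stated by J.~\'Ecalle \cite{Ec} and proved in \cite{Sc,EF,Ka}. Its connection with the harmonic antipode is due to M.~Ren \cite{Ren}, see also H.~Kawamura and T.~Maesaka \cite{KM}. Lemma \ref{lem:inertia} is a variant of Ren's argument.

The computations of F.~Naef and T.~Willwacher \cite{NW} determine the dimensions of $\dmr$ up to weight $29$. By Theorem \ref{th:main}, the space $\cV$ therefore has the expected dimension up to weight $29$.
\end{Rem}

{\bf Organization of the paper.} Section \ref{sec:prelim} treats the two antipodes and recalls what we need about $\dmr$. Section \ref{sec:low} deals with weights at most $6$. In Section \ref{sec:rigid} we introduce an auxiliary coalgebra and prove the two rigidity statements. Theorem \ref{th:main} is proved in Section \ref{sec:proof}.

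\section{Preliminary}\label{sec:prelim}
The \emph{weight} of a word is its length, and its \emph{depth} is its degree in $y$. We write $(P|w)$ for the scalar product on $A$ for which words are orthonormal. We put
\[
h=x+y,\qquad z=x-y,
\]
and for $P=(P|1)+P_xx+P_yy$ we put $P_h=P_x+P_y$, so that $(P_h|w)=(P|wh)$. Let $\LL_n\subset A$ be the space of Lie polynomials of weight $n$.

Let $W=\Q\oplus yA$ be a second copy of $\h^1$, regarded as its graded dual. The transpose of a map $T$ is written $T^\vee$. The products $\sh,*$ are dual to coproducts $\Delta_\sh,\Delta_*$ on $W$. Let $\pi:A\to W$ be the projection with kernel $xA$. For $n\ge2$, the $\Delta_\sh$-primitive elements of weight $n$ form $\pi\LL_n$ \cite{Re}. We write $L_p,R_p$ for left and right concatenation by $p$. The \emph{$\bullet$-derivatives} of $\varphi\in W$ are the linear forms $u\mapsto(\varphi|u\bullet v)$ with $v\in yA$.

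The map $d=R_y^\vee$ deletes a final letter $y$ and kills all other words. For both products it is the derivation $\partial/\partial y$ of $\h^0[y]$. Hence a $d$-stable ideal of $(\h^1,\bullet)$ is generated by its intersection with $\h^0$.

\subsection{Properties of the two antipodes}
Let $\Phi=\sum_w w\otimes w$, the sum being over all indices. Multiply the first factor by $\bullet$ and the second by concatenation, and define $S_\bullet:\h^1\to\h^1$ by $\Phi^{-1}=\sum_wS_\bullet(w)\otimes w$. Explicitly,
\[
S_\bullet(w)=\sum_{w=w_1\cdots w_m}(-1)^m\,w_1\bullet\cdots\bullet w_m ,
\]
where the $w_i$ are nonempty indices. The map $S_*$ is the harmonic antipode \cite{Ho}. It is an involution, and $S_*(k_1,\ldots,k_r)=(-1)^r(k_r,\ldots,k_1)^\star$, where $\star$ denotes the sum over all ways of replacing commas by plus signs. Its transpose $S:=S_*^\vee$ is the antipode of the Hopf algebra $(W,\Delta_*)$. The map $S_\sh$ differs from the usual shuffle antipode, since words are cut only in front of a letter $y$. We put
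\[
\sigma=S_\sh S_* .
\]
If $\varphi\in W$ is $\Delta_\sh$-primitive, then $S_\sh^\vee\varphi=-\varphi$, so that
\begin{equation}\label{eq:prim}
\sigma^\vee\varphi=-S\varphi .
\end{equation}

\begin{Lemma}\label{lem:inverse}
Let $D$ be a derivation of $W$ and $p,p'\in W$. If $T=D+L_p+R_{p'}$ is a homogeneous coderivation of $\Delta_\bullet$, then $S_\bullet^\vee T=(D-R_p-L_{p'})S_\bullet^\vee$.
\end{Lemma}
\begin{proof}
The derivation $T^\vee\otimes1$ sends $\Phi$ to $D\Phi+p\Phi+\Phi p'$. It therefore sends $\Phi^{-1}$ to $D\Phi^{-1}-\Phi^{-1}p-p'\Phi^{-1}$.
\end{proof}

For $T=R_y$ we obtain $S_\bullet^\vee R_y=-L_yS_\bullet^\vee$, that is,
\begin{equation}\label{eq:dS}
dS_\bullet(e_1w)=-S_\bullet(w),\qquad dS_\bullet(e_kw)=0\quad(k\ge2).
\end{equation}
In particular, $\sigma$ commutes with $d$ and preserves $\h^0$.

\subsection{The integral--series identity in terms of antipodes}
For indices $u\in\h^0$ and $w\in\h^1$, put
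\[
F_\bullet(u,w)=\sum_{w=w'w''}(uw')\bullet S_\bullet(w''),
\]
where $w',w''$ are possibly empty indices. Take $u=(k_1,\ldots,k_{r-1},k_r+l_s)$ and $w=(l_{s-1},\ldots,l_1)$. Write each of the $s-1$ weak inequalities in \eqref{eq:series} as ``no condition'' minus the opposite strict inequality, and do the same for the $s-1$ relations between the chains. This gives
\begin{equation}\label{eq:KY}
\mathbf k\circledast\mathbf l^\star=(-1)^{s-1}F_*(u,w),\qquad \mu(\mathbf k,\mathbf l)=(-1)^{s-1}F_\sh(u,w).
\end{equation}
Since $F_*(1,w)=F_\sh(1,w)$, the space $\cV$ is spanned by all $\rho(u,w):=F_*(u,w)-F_\sh(u,w)$.

\begin{Prop}\label{prop:pair}
If $\sum_ia_i\otimes b_i\in\h^1\otimes\h^1$ is killed by $d\otimes1+1\otimes d$, then
\[
\sum_i\big(a_i*b_i-a_i\sh\sigma b_i\big)\in\cV .
\]
In particular, $a*b-a\sh\sigma b\in\cV$ for $a,b\in\h^0$.
\end{Prop}
\begin{proof}
Let $u$ run over the indices in $\h^0$, and $w$ over the indices not beginning with $e_1$. The elements $uy^i$ form a basis of $\h^1$, and so do the elements $S_*(y^iw)$. By \eqref{eq:dS}, the kernel of $d\otimes1+1\otimes d$ is spanned by the tensors $\sum_{i=0}^juy^i\otimes S_*(y^{j-i}w)$. For such a tensor, the expression in the statement equals $\rho(u,y^j)$ if $w=1$. It equals $\rho(u,y^jw)-\rho(uy^je_k,w')$ if $w=e_kw'$.
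\end{proof}

Following \cite{IKZ}, define derivations $\partial_n$ and an automorphism $\Theta_t=\sum_jt^j\Theta_j$ by
\[
\partial_nx=yh^{n-1}x,\quad\partial_nh=0,\qquad\Theta_t(y)=y(1+tx)^{-1},\quad\Theta_t(h)=h .
\]
They preserve $\h^0$, and $\Theta_1=\partial_1$, $2\Theta_2=\partial_1^2-\partial_2$. We recall from \cite{IKZ} that
\begin{equation}\label{eq:IKZ}
a\sh(1-ty)^{-1}=\Theta_t(a)*(1-ty)^{-1},\qquad a\in\h^0 .
\end{equation}
Indeed, up to a final factor $(1-ty)^{-1}$, the shuffle product with $(1-ty)^{-1}$ multiplies each letter on the left by $(1-ty)^{-1}$, while the harmonic product substitutes $(1-ty)^{-1}y(1+tx)$ for $y$.

\begin{Lemma}[\cite{KY}]\label{lem:easy}
We have $\cV\subset\cI$.
\end{Lemma}
\begin{proof}
Since $\reg_\sh(y^j*a)\in\cI$ for $j\ge1$, formula \eqref{eq:IKZ} gives $\Theta_t(a)\equiv a$ modulo $\cI$. For $u\in\h^0$, the series $u(1-ty)^{-1}$ equals $a\sh(1-ty)^{-1}$, where $a$ is its shuffle regularization. It follows that $\reg_*\Phi=(\reg_\sh\Phi)\Gamma(y)$ over $\cZ$, with $\Gamma(t)=\reg_*(1-ty)^{-1}$. For $u\ne1$, the series $\sum_wF_\bullet(u,w)\otimes w$ is obtained by removing the initial index $u$ from $\reg_\bullet\Phi$ and multiplying on the right by $(\reg_\bullet\Phi)^{-1}$. The factor $\Gamma(y)$ cancels.
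\end{proof}

\begin{Prop}\label{prop:rad}
Let $V\subset\h^0$ be a graded subspace containing $\cV$. Put
\[
\rr_\bullet=\{r\in\h^0\mid r\bullet\h^0\subset V\},\qquad\mathcal R_\bullet=\rr_\bullet\bullet\h^1 .
\]
Then $\sigma\mathcal R_*\subset\mathcal R_\sh\subset\mathcal R_*$. In particular, $\sigma\rr_*\subset\rr_\sh\subset\rr_*$ and $\Theta_j\rr_\sh\subset\rr_*$.
\end{Prop}
\begin{proof}
Put $E_\bullet(t)=\exp_\bullet(ty)$. For either product, the series $U\in\h^1[[t]]$ with $dU=\pm tU$ are exactly those in $\h^0[[t]]\bullet E_\bullet(\pm t)$. Take such series $U$ and $U'$, with signs $+$ and $-$, and write
\[
U=a\sh E_\sh(t)=a'*E_*(t),\qquad U'=b*E_*(-t),\qquad\sigma U'=b'\sh E_\sh(-t).
\]
Proposition \ref{prop:pair}, applied to $U\otimes U'$, gives
\begin{equation}\label{eq:eigen}
a'*b\equiv a\sh b'\pmod{\cV[[t]]}.
\end{equation}
If $a\in\rr_\sh$, letting $b$ vary shows that $a'\in\rr_*[[t]]$. Hence $\mathcal R_\sh\subset\mathcal R_*$. If $b\in\rr_*$, letting $a$ vary shows that $b'\in\rr_\sh[[t]]$. Hence $\sigma\mathcal R_*\subset\mathcal R_\sh$. The remaining claims follow by intersecting with $\h^0$ and using \eqref{eq:IKZ}.
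\end{proof}

Taking $V=\cI$ and comparing dimensions, we see that
\[
\cI^1:=\cI\sh\h^1=\cI*\h^1
\]
is stable under $\sigma$. From now on, $\rr_\bullet$ and $\mathcal R_\bullet$ refer to $V=\cV$.

\subsection{Auxiliary results on the double shuffle Lie algebra}\label{sec:dmr}
The space $\dmr$ is spanned by the $f\in\LL_n$, $n\ge3$, for which
\[
f_*=\pi f+c_fy^n,\qquad c_f=\frac{(-1)^{n-1}}{n}(f|e_n),
\]
is $\Delta_*$-primitive. No other coefficient of $y^n$ can make this element primitive, because $y^n\equiv(-1)^{n-1}e_n/n$ modulo harmonic products. Let $d_f$ be the derivation with $d_f(x)=[x,f]$ and $d_f(y)=0$. The operator $s_f=d_f+L_{\pi f}$ on $W$ commutes with $R_y$. It is a coderivation of $\Delta_\sh$, being induced by $d_f+L_f$ on $A/xA$. We use the following known facts, with words reversed to match our conventions.

\begin{enumerate}
\item[(F1)] The space $\dmr$ is a Lie algebra, represented on $W$ by $f\mapsto s_f$. The operator $s_f+c_fR_{y^n}$ is a coderivation of $\Delta_*$, and $s_f^\vee$ preserves $\cI$ \cite[Theorem I and Section 4]{Ra}.
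\item[(F2)] The algebra $\cZ$ is a polynomial ring in $e_2$ and in generators dual to a basis of $\dmr$ (\'Ecalle, Racinet; see \cite[Corollary B.32]{Bu}).
\item[(F3)] The lowest depth occurring in a homogeneous $f\in\dmr$ has the same parity as its weight (see \cite{IKZ,Br}). In particular, $c_f=0$ in even weight.
\item[(F4)] In weights $2,3,4,5,6$, the algebra $\cZ$ has the bases $\{(2)\}$, $\{(3)\}$, $\{(4)\}$, $\{(5),(1,4)\}$, $\{(6),(1,5)\}$, and the duality and sum formulas hold in $\cZ$ in these weights \cite{IKZ}. Up to weight $6$, the space $\dmr$ is spanned by two elements of weights $3$ and $5$, both with $c_f\ne0$.
\end{enumerate}

Let $\theta$ be the involution of $A$ with $\theta(x)=-z$ and $\theta(y)=y$. For a word $v$ of weight $m$, let $\bar v$ be its reverse multiplied by $(-1)^m$. The series
\begin{equation}\label{eq:G}
G(t)=1+\sum_{k\ge1}e_kt^{-k}=1+y(t-x)^{-1}
\end{equation}
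is group-like for $\Delta_*$, and its inverse is $1-y(t-z)^{-1}$.

\begin{Lemma}[{cf.\ \cite[Section 2.1 and Theorem 1.2]{Ren}}]\label{lem:inertia}
Let $n\ge2$.
\begin{enumerate}
\item For $\iota\in\LL_{n+1}$ and $u,v\in yA$, we have $(\pi\iota_h|u\sh v)=(\iota|uh\bar v)$. If $\pi\iota_h$ is $\Delta_\sh$-primitive, then $\iota\in[x,A]$.
\item For $\psi\in\LL_n$ and $\iota=\theta[\psi,y]$, we have $S\pi\psi=\pi\iota_h-\pi\theta\psi$. If $S\pi\psi$ is $\Delta_\sh$-primitive, then $[y,\psi]\in[z,A]$.
\item A nonzero $f\in\dmr$ of weight $n$ satisfies $[y,f]\in[z,A]$ and $f\notin[x,A]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Lie polynomials kill nontrivial shuffle products. The formula therefore follows from the standard identity $uh\bar v=\sum_{v=v'v''}\overline{v'}\sh\big((u\sh v'')h\big)$, where $v$ is cut at every position. If $\pi\iota_h$ is primitive, then $\iota$ kills $yAy$. Encode the words $x^{a_0}y\cdots yx^{a_r}$ of depth $r$ by the monomials $v_0^{a_0}\cdots v_r^{a_r}$. The polynomial attached to $\iota$ is translation invariant and vanishes for $v_0=v_r=0$. It is thus divisible by $v_0-v_r$, which means that $\iota\in[x,A]$.

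(2) By \eqref{eq:G}, $S(e_k)=-yz^{k-1}$. Hence $S(e_{k_1}\cdots e_{k_r})=(-1)^n\theta(e_{k_r}\cdots e_{k_1})$ in weight $n$. Since $\bar\psi=-\psi$, we get $S\pi\psi=-y\,\theta(\psi_y)$. On the other hand, $(\theta\psi)_h=\theta(\psi_y)$, so $\iota_h=\theta\psi-y\,\theta(\psi_y)$. The last claim follows from (1).

(3) By (F3), the equality $Sf_*=-f_*$ gives $S\pi f=-\pi f$, so (2) applies. As $x=y+z$, there is a homogeneous $b\in A$ with $xf+zb=fx+bz=:\Omega$. Thus $\Omega$ is invariant under cyclic rotation of words in $x,z$. Let $\Omega_j$ be its part of degree $j$ in $x$. Then $xf\equiv\sum_j\frac{j}{n+1}\Omega_j$ modulo $[A,A]$. If $f\in[x,A]$, then $xf\in[A,A]$. This forces $\Omega_j=0$ for $j\ge1$, so $f=0$.
\end{proof}

\section{Relations of weight at most six}\label{sec:low}
By (F4), the weight $3$ part $\cI_3$ of $\cI$ is spanned by $\epsilon=(1,2)-(3)$. The spaces $\cI_4$ and $\cI_5$ have the bases
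\begin{gather*}
\alpha=(1,3)+(2,2)-(4),\qquad\beta=4(1,3)-(4),\qquad\gamma=(1,1,2)-(4);\\
r_1=(1,4)+(2,3)+(3,2)-(5),\qquad r_2=6(1,4)+2(2,3)-(5),\qquad r_3=(1,1,3)-(1,4),\\
r_4=(1,2,2)-(2,3),\qquad r_5=(2,1,2)-(3,2),\qquad r_6=(1,1,1,2)-(5).
\end{gather*}

\subsection{The map $\sigma$ in low weight}
For $l_s\ge2$, formula \eqref{eq:KY} gives $\sigma(\mathbf l^\star)=\mu((1),(l_1,\ldots,l_s-1))$, which we abbreviate to $\mu(\mathbf l)$. From the definitions,
\begin{gather*}
\sigma(e_a)=e_a,\qquad\sigma(a,b)=(a,b)+e_a\sh e_b-e_a*e_b,\qquad\mu(y^rx)=r\,y^rx,\\
\mu(1,1,3)=3(1,1,3)+2(1,2,2)+(2,1,2),\qquad\mu(1,2,2)=12(1,1,3)+4(1,2,2),\\
\mu(2,1,2)=6(1,1,3)+3(1,2,2)+2(2,1,2).
\end{gather*}
It follows that
\begin{equation}\label{eq:sigma4}
\sigma\epsilon=2\epsilon,\qquad\sigma\alpha=2\alpha+\beta,\qquad\sigma\beta=4\alpha+\beta,\qquad\sigma\gamma=3\gamma-2\alpha-\beta .
\end{equation}
In weight $5$, the map $N=\sigma-1$ preserves $M=\langle r_1,\ldots,r_5\rangle$, and $Nr_6\in3r_6+M$. The coordinates of $Nr_1,\ldots,Nr_5$ are the rows of
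\begin{equation}\label{eq:sigma5}
\begin{pmatrix}1&2&0&0&0\\6&2&0&0&0\\-1&-1&2&2&1\\-2&0&12&3&0\\0&-2&6&3&1\end{pmatrix}.
\end{equation}

\begin{Lemma}\label{lem:bij}
The map $\sigma$ is bijective on $\h^0$ in weights at most $6$.
\end{Lemma}
\begin{proof}
It induces the identity on $\cZ$, so \eqref{eq:sigma4} and \eqref{eq:sigma5} settle the weights at most $5$. The map $\mathbf l\mapsto\mu(\mathbf l)$ preserves depth. In weight $6$, with indices in lexicographic order, its matrices in depths $1,\ldots,5$ are
\[
(1),\quad
\begin{pmatrix}2&1&1&1\\8&4&2&0\\12&6&1&0\\8&3&2&1\end{pmatrix},\quad
\begin{pmatrix}3&2&2&1&1&1\\18&10&2&4&1&0\\18&10&6&4&2&0\\9&7&4&4&2&0\\36&16&4&4&1&0\\9&6&3&4&2&2\end{pmatrix},\quad
\begin{pmatrix}4&3&2&1\\24&9&2&0\\24&12&4&0\\8&4&4&3\end{pmatrix},\quad(5).
\]
Up to sign, their determinants are $1,16,72,48,5$.
\end{proof}

By Proposition \ref{prop:rad}, the spaces $\rr_\sh$ and $\rr_*$ therefore agree in weights at most $6$. We denote this common space by $\rr$. Within these weights, it is stable under $\sigma$, $\partial_1$, $\partial_2$ and both products with $\h^0$.

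\subsection{Elements of $\rr$}
\begin{Lemma}\label{lem:seed}
We have $\gamma-\beta\in\rr$.
\end{Lemma}
\begin{proof}
Let $H_k(a)=e_k*a$. Then $H_k=\delta_k+R_{e_k}$, where $\delta_k$ is the derivation with $\delta_kx=0$ and $\delta_kh=e_kh$. We claim that
\begin{equation}\label{eq:operator}
[\partial_1,[\partial_1,H_2]]-[\partial_2,H_2]+2[\partial_1,H_3]=0 .
\end{equation}
The left side is the sum of a derivation and $R_p$, where $p=(\partial_1^2-\partial_2)e_2+2\partial_1e_3=-2\alpha+2\alpha=0$. The derivation sends $h$ to $ph=0$. It also kills $x$, because
\[
[\partial_1,[\partial_1,\delta_2]]x=y(2x-y)xhx-yxh^2x,\quad[\partial_2,\delta_2]x=-y^2xhx-yxh^2x,\quad[\partial_1,\delta_3]x=-yx^2hx .
\]

We now work modulo $\cV$ and put $\sigma_0=\reg_\sh\sigma$. For $a,b\in\h^0$, apply Proposition \ref{prop:pair} to the tensor product of $a\sh(1-ty)^{-1}$ and $b*S_*((1-ty)^{-1})$. By \eqref{eq:IKZ}, we obtain
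\begin{equation}\label{eq:adjoint}
b*\Theta_ja\equiv a\sh\sigma_0\big(b*S_*(y^j)\big).
\end{equation}
The case $b=1$ shows that $\partial_1a\equiv\partial_2a\equiv0$. Hence \eqref{eq:operator} gives
\begin{equation}\label{eq:three}
e_2*\partial_1^2a-e_2*\Theta_2a-e_3*\partial_1a\equiv0 .
\end{equation}
From the definition of $\sigma$ we compute
\[
\sigma_0(1,2,1)=-3(1,1,2)-\alpha,\qquad\sigma_0(2,1,1)=(1,1,2)-(2,2)-3(1,3)+(4),
\]
and then
\[
\sigma_0(y*e_2)=\epsilon,\quad\sigma_0(y*e_3)=\alpha,\quad\sigma_0(y*\epsilon)=3\gamma-4\alpha-\beta,\quad\sigma_0(e_2*S_*(y^2))=\gamma-\alpha .
\]
By \eqref{eq:adjoint} and $\sigma\epsilon=2\epsilon$, we have $e_2*\Theta_2a\equiv a\sh(\gamma-\alpha)$, $e_3*\partial_1a\equiv-a\sh\alpha$, and
\[
e_2*\partial_1^2a\equiv-\partial_1a\sh\epsilon\equiv-\tfrac12\,\partial_1a*\epsilon\equiv\tfrac12\,a\sh(3\gamma-4\alpha-\beta).
\]
Thus \eqref{eq:three} reads $\frac12\,a\sh(\gamma-\beta)\equiv0$ for all $a\in\h^0$.
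\end{proof}

\begin{Prop}\label{prop:low}
The space $\rr$ contains $\cI_4$, $\cI_5$ and $\epsilon\sh\epsilon$.
\end{Prop}
\begin{proof}
By \eqref{eq:sigma4}, it contains $(\sigma-3)(\gamma-\beta)=\beta-6\alpha$ and $\sigma(\beta-6\alpha)=-8\alpha-5\beta$. Hence it contains $\cI_4$.

It then contains $\partial_1\alpha$, $\partial_1\beta$, $N\partial_1\alpha$ and $N\partial_1\beta$. These lie in $M$, with coordinates
\[
[-1,0,1,2,1],\quad[-1,0,4,4,0],\quad[-6,-5,32,11,2],\quad[-13,-6,56,20,4].
\]
They span the kernel of the linear form $\ell=[124,96,33,-2,95]$. This hyperplane is not $N$-stable, since $\ell(Nr_1)=316$ and $\ell(Nr_2)=936$. Therefore $M\subset\rr$. As $\partial_1\gamma\in r_6+M$, we get $\cI_5\subset\rr$.

Finally, $30\,\epsilon\sh\epsilon=T_1+T_2+T_3+T_4$, where the following elements lie in $\rr$:
\begin{align*}
T_1&=\partial_1(-10r_1+220r_3-38r_4+7r_5),&T_2&=23\,\partial_2\beta,\\
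T_3&=e_2\sh(-14\alpha+2\beta+6\gamma),&T_4&=e_2*(-20\alpha+46\beta-13\gamma).
\end{align*}
The table lists their coefficients, with indices written without commas.
\[
\footnotesize\setlength{\arraycolsep}{2.5pt}
\begin{array}{c|r|rrrr|rrrrrr|rrrr}
&6&15&24&33&42&114&123&132&213&222&312&1113&1122&1212&2112\\\hline
T_1&-10&240&212&-1&27&-450&-384&-209&-199&42&-24&220&182&-31&7\\
T_2&23&-92&-23&-115&0&-23&0&0&-23&0&-23&92&0&92&0\\
T_3&0&48&24&12&6&-54&-80&-62&-62&-42&0&48&24&12&6\\
T_4&-13&164&-33&164&-33&-13&164&151&164&-60&-13&0&-26&-13&-13\\\hline
\epsilon\sh\epsilon&0&12&6&2&0&-18&-10&-4&-4&-2&-2&12&6&2&0
\end{array}
\]
\end{proof}

\section{Two rigidity statements for Lie polynomials}\label{sec:rigid}
\subsection{An auxiliary coalgebra}
We do not yet know that $\epsilon\in\rr$, so we enlarge the space $\mathcal D=(\cI^1)^\perp\subset W$ by one element that violates Euler's relation, together with its translates. The enveloping algebra $\mathcal U$ of $\dmr$ acts on $W$ through the operators $s_f$, and it preserves $\mathcal D$ by (F1). Put
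\[
\cK=\mathcal D+(\mathcal U\cdot e_3)\,\Q[y],\qquad J=\cK^\perp\subset\h^1,\qquad J^0=J\cap\h^0 .
\]
Then $J^0$ vanishes in weights at most $3$, and it equals $\cI$ in weights $4$ and $5$.

\begin{Prop}\label{prop:K}\leavevmode
\begin{enumerate}
\item $\cK$ is a subcoalgebra for both coproducts, stable under $R_y$ and $\sigma^\vee$.
\item $J^0$ contains $\epsilon\sh\epsilon$ and $\epsilon\sh a-\epsilon*a$ for all $a\in\h^0$. Moreover, $\cI=J^0+\epsilon\bullet\h^0$ for both products.
\item In weights at least $4$, the $\Delta_\sh$-primitive elements of $\cK$ are the $\pi f$, and the $\Delta_*$-primitive elements are the $f_*$, with $f\in\dmr$.
\item Let $\varphi\in W$ have weight $n\ge6$. If $\varphi$ kills $J\sh yA$ and $\epsilon\sh\epsilon$, then $\varphi\in\cK+\pi\LL_n$.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) The space $\mathcal D+\Q e_3$ contains all elements of weight at most $3$. It is therefore a $\sigma^\vee$-stable subcoalgebra for both coproducts. The space $\cK$ is generated from it by the $\Delta_\sh$-coderivations $R_y$ and $s_f$. It is also generated by the $\Delta_*$-coderivations $R_y$ and $s_f+c_fR_{y^n}$. Hence $\cK$ is a subcoalgebra for both. By Lemma \ref{lem:inverse} and $c_f(1+(-1)^n)=0$, we have $S_\bullet^\vee s_f=(d_f-R_{\pi f})S_\bullet^\vee$ for both products. So $\sigma^\vee$ commutes with $s_f$, as it does with $R_y$.

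(2) On $\h^0$, the map $s_f^\vee$ is a derivation of both products, and it kills $\epsilon$ and $e_2$. Hence
\begin{equation}\label{eq:ue}
(\xi\cdot e_3|\epsilon\bullet a)=-(\xi\cdot1|a),\qquad\xi\in\mathcal U,\ a\in\h^0 .
\end{equation}
The map $\xi\mapsto\xi\cdot1$ is a coalgebra map from $\mathcal U$ to the graded dual of $\cZ/(e_2)$. It is injective on primitive elements, hence injective, and it is bijective by (F2). The first claim follows from \eqref{eq:ue}. By the same formula, an element of $\cK$ that kills $\epsilon\bullet\h^0$ kills $\cI$. This is the second claim.

(3) Such an element kills $J+\epsilon\bullet\h^1=\cI^1$. The claim now follows from (F2).

(4) Choose homogeneous $g_i\in\h^0$ with $\cZ=\Q[e_2,g_1,g_2,\ldots]$. By the proof of (2), a basis of $(\h^1/J,\sh)$ is formed by the monomials in $y,e_2,g_i$ and the products of $\epsilon$ with the monomials in $y,g_i$. The algebra $(\h^1,\sh)$ is a polynomial ring \cite{Re}. We can therefore complete $y,e_2,\epsilon,g_i$ to a system of free generators by homogeneous elements of $J$. Let $\kappa\in\cK$ agree with $\varphi$ on the above basis. Every other monomial of weight $n$ with at least two factors lies in $J\sh yA$ or equals $\epsilon\sh\epsilon$. So $\varphi-\kappa$ is $\Delta_\sh$-primitive.
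\end{proof}

\subsection{The shuffle side}
\begin{Prop}\label{prop:shuffle}
Let $n\ge6$ and $\iota\in\LL_{n+1}$. If $\pi\iota_h\in\cK+\pi\LL_n$, then $\pi\iota_h$ is $\Delta_\sh$-primitive.
\end{Prop}
\begin{proof}
We use induction on $n$ and write $\kappa(w)=(\pi\iota_h|w)$. By Lemma \ref{lem:inertia}(1),
\begin{equation}\label{eq:skew}
\kappa(uh\sh v)+\kappa(u\sh vh)=0,\qquad u,v\in yA .
\end{equation}
Let $C$ be spanned by $1$ and the $\sh$-derivatives of $\kappa$, and let $C'=C\,\Q[y]$. Then $C'$ is a $\Delta_\sh$-subcoalgebra of $\cK$. It is stable under $\varphi\mapsto\varphi_h$, by \eqref{eq:skew} and $(\varphi y)_h=\varphi$. Its annihilator is $\mathfrak a\sh\h^1$ for an ideal $\mathfrak a\supset J^0$ of $\h^0$. This ideal is stable under the map
\[
\lambda:yAx\to yAx,\qquad\lambda(u)=uh-y\sh u .
\]
By (F4), we have modulo $\cI$
\begin{gather*}
\lambda(3)\equiv-\tfrac14(4),\qquad\lambda(1,2)\equiv-\tfrac{11}4(4),\qquad\lambda(\beta)\equiv5(1,4)-2(5),\qquad\lambda(\gamma)\equiv2(1,4)-4(5),\\
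\lambda(5)\equiv-(1,5),\qquad\lambda(1,1,1,2)\equiv(1,5)-5(6).
\end{gather*}
Hence $\h^0/\mathfrak a$ vanishes in weight $5$. In weight $6$ it is spanned by $\epsilon\sh e_3$, by Proposition \ref{prop:K}(2).

Suppose that $C'$ contains $\pi f$ for a nonzero $f\in\dmr$ of weight at least $7$. This weight is less than $n$, since $\pi f$ does not vanish on $\h^0$. We have $\pi f_h\in C'\subset\cK$. The induction hypothesis and Lemma \ref{lem:inertia}(1) give $f\in[x,A]$, which contradicts Lemma \ref{lem:inertia}(3). By Proposition \ref{prop:K}(3), the algebra $\h^0/\mathfrak a$ is therefore generated by $e_2,e_3,\epsilon$. Its relations in weights $5$ and $6$ say that $e_2e_3$, $e_2\epsilon$, $\epsilon^2$ vanish and that $e_2^3$, $e_3^2$ are multiples of $\epsilon e_3$, all products being shuffle products. These relations kill every monomial of weight at least $7$.

For $u\in\h^0$ of weight $i<n$, put $m(u)=\kappa(u\sh y^{n-i})$. Since $\kappa$ kills $\mathfrak a\sh yA$, the form $m$ vanishes for $i=5$ and for $i\ge7$. Three cases of \eqref{eq:skew} read as follows, for $u,v\in yAx$ with $u$ of weight $i$:
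\begin{align}
(n-i+1)\,m(u)+m(\lambda u)+\kappa(u\sh y^{n-i-1}x)&=0&&(i\le n-2),\label{eq:m1}\\
2\,m(u\sh v)+\kappa(\lambda u\sh v)+\kappa(u\sh\lambda v)&=0&&(v\text{ of weight }n-1-i),\label{eq:m2}\\
m(y^ax)+m(y^bx)+\tbinom{n+1}{a+1}m(1)&=0&&(a,b\ge1,\ a+b=n-1).\label{eq:m3}
\end{align}

Let $n\ge7$. By the description of $\h^0/\mathfrak a$, the form $\kappa$ kills $yAx\sh yAx$. Equation \eqref{eq:m1} then shows that $m$ vanishes in weights $4,3,2$, and also in weight $6$ if $n\ge8$. For $n=7$, equation \eqref{eq:m2} gives $m(\epsilon\sh e_3)=0$. Finally, $m(1)=0$ by \eqref{eq:m3}. So $\kappa$ kills all products.

Let $n=6$, and put $P=\kappa(e_2\sh e_4)$. We have $\lambda(2)=(3)-2(1,2)$. Equation \eqref{eq:m2} with $v=e_2$, together with $\kappa(\epsilon\sh\epsilon)=0$, gives
\[
\kappa((1,2)\sh(1,2))=-\tfrac14P,\qquad\kappa((3)\sh(1,2))=\tfrac94P,\qquad\kappa((3)\sh(3))=\tfrac{19}4P .
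\]
Equation \eqref{eq:m1} now gives, in turn,
\[
m(e_4)=-\tfrac13P,\qquad m(y^2x)=-\tfrac16P,\qquad m(e_3)=-\tfrac7{12}P,\qquad m(e_2)=-\tfrac3{20}P .
\]
Equation \eqref{eq:m3} gives $m(1)=P/140$ for $a=1$, and $m(1)=P/70$ for $a=2$. Thus $P=0$, and again $\kappa$ kills all products.
\end{proof}

\subsection{The harmonic side}
Let $\tau_t$ be the automorphism of $W$ induced by $x\mapsto x-t$. It translates the argument of $G$, so it preserves $\Delta_*$. We use the following form of the inertia condition, which is close to the formulations in \cite{Ec,KM}.

\begin{Lemma}\label{lem:res}
Let $\psi\in\LL_n$, $n\ge2$, satisfy $[y,\psi]\in[z,A]$, and let $\varphi=\pi\psi+cy^n$ with $c\in\Q$. Then the coefficient of $t^{-1}$ in $G(t)\tau_t(\varphi)G(t)^{-1}$ is zero.
\end{Lemma}
\begin{proof}
The term $y^n$ contributes $[y,y^n]=0$. Write $\psi=\sum_jx^j\psi_j$ with $\psi_j\in yA$. Since $\psi$ is invariant under translations of $x$, we have $\tau_t(\pi\psi)=\sum_jt^j\psi_j$. Put $E=\sum_j\sum_{a+b=j-1}x^a\psi_jyz^b$, so that $xE-Ez=\psi y-\sum_j\psi_jyz^j$. By \eqref{eq:G}, the coefficient in question is
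\[
y\psi-\sum_j\psi_jyz^j-yE=[y,\psi]+[z,E].
\]
It lies in $yA\cap[z,A]$, which is zero, as one sees by writing words in $y$ and $z$.
\end{proof}

We encode $e_{k_1}\cdots e_{k_r}\in W$ by the translation invariant polynomial $\prod_i(v_i-v_0)^{k_i-1}$. An element $g$ of depth $r$ thus becomes a polynomial $g(v_0;v_1,\ldots,v_r)$. We call $v_0$ its \emph{root} and put $D_i=\partial/\partial v_i$. We say that $g$ is \emph{cyclic} if it is invariant under cyclic permutations of $v_0,\ldots,v_r$.

Let $\Pi$ be the space of $\Delta_*$-primitive elements of $\cK$, and let $\Pi_r$ be the space of their lowest depth terms of depth $r$. For $r\ge2$, let $\mathfrak l_r$ be the corresponding space for the elements $f_*$, $f\in\dmr$. By Proposition \ref{prop:K}(3) and (F3),
\[
\Pi_1\subset\langle(v_1-v_0)^k\mid k=1\text{ or }k\text{ even}\rangle,\qquad\Pi_2=\mathfrak l_2\oplus\Q q,\qquad\Pi_r=\mathfrak l_r\quad(r\ge3),
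\]
where $q=[e_1,e_2]=v_2-v_1$. A nonzero homogeneous $g\in\mathfrak l_r$ is a Lie polynomial in the $e_k$. By (F3) and (F4), it has positive even degree and weight at least $7$. It is cyclic, by Lemma \ref{lem:inertia}(3) and the lowest depth part of Lemma \ref{lem:res}. In particular, $D_0$ is injective on $\mathfrak l_r$.

\begin{Lemma}\label{lem:cyclic}\leavevmode
\begin{enumerate}
\item Let $r\ge2$ and $f_k\in\Pi_r$. If $\sum_kv_0^kf_k$ is cyclic, then $f_0\in\mathfrak l_r$ and $f_k=0$ for $k\ge1$.
\item If $g\in\mathfrak l_2$ and $D_0D_1D_2g=0$, then $g=0$.
\item If $g\in\mathfrak l_3$ and $D_0D_2^2g=D_0D_1D_2D_3g=0$, then $g=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $K$ be maximal with $f_K\neq0$, and translate all variables by $t$. The coefficient of $t^K$ shows that $f_K$ is cyclic, so $f_K\in\mathfrak l_r$. Suppose that $K\ge1$, and let $c$ be the coefficient of $q$ in $f_{K-1}$, with $c=0$ if $r\ge3$. The coefficient of $t^{K-1}$ gives
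\[
K(v_0-v_r)f_K+c\,(v_0-2v_1+v_2)=0 .
\]
Setting $v_0=v_r$ shows that $c=0$. Then $f_K=0$, a contradiction.

(2) We may assume here and in (3) that $g$ is homogeneous. Its degree is $m+2$ with $m\ge2$ even. The polynomial $D_0D_1g$ does not involve $v_2$, so it equals $c(v_0-v_1)^m$. As $g$ is totally antisymmetric, $c=0$. Thus all mixed second derivatives of $g$ vanish. By translation invariance, all second derivatives vanish, so $g=0$.

(3) By hypothesis and cyclicity, $D_0D_2g$ involves neither $v_2$ nor $v_0$. So it is a multiple of $(v_1-v_3)^m$, and it vanishes because $D_1D_3$ kills it. Likewise $D_1D_3g=0$. Hence $D_0D_1g=c(v_0-v_1)^m$. Applying $D_0D_1$ to the shuffle relation
\[
g(v_0;v_1,v_2,v_3)+g(v_0;v_2,v_1,v_3)+g(v_0;v_2,v_3,v_1)=0
\]
gives $2c=0$. We conclude as in (2).
\end{proof}

\begin{Prop}\label{prop:harmonic}
Let $\psi\in\LL_n$, $n\ge6$, satisfy $[y,\psi]\in[z,A]$. Suppose that the $*$-derivatives of $\pi\psi$ and of $S\pi\psi$ lie in $\cK$. Then $\psi\in\dmr$.
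\end{Prop}
\begin{proof}
Choose $c$ so that $\varphi=\pi\psi+cy^n$ kills $y^{*n}$. We must show that $\varphi$ is $\Delta_*$-primitive. Suppose not, and let $p\ge2$ be maximal such that $\varphi$ is nonzero on a harmonic product of $p$ elements of $yA$. Then $p<n$, and the iterated reduced coproduct of $\varphi$ is a nonzero symmetric tensor in $\Pi^{\otimes p}$. Let $\Sigma$ be its component of lowest total depth.

The $*$-derivatives of $\varphi$ kill $r=4(2,2)-3(4)\in\cI_4$ and $S_*r$. Hence they kill $r+S_*r=4\,e_2*e_2$. They also kill $\epsilon*\epsilon$. Since $n>4$, it follows that
\begin{equation}\label{eq:forbid}
\text{no term of $\Sigma$ has two factors $e_2$, and if $p\ge3$, no term has two factors $q$.}
\end{equation}

Write $\Sigma(v_0;\mathbf a_1;\ldots;\mathbf a_p)$ for the component whose depths are the lengths of the tuples of variables $\mathbf a_i$, all factors having the same root $v_0$. It is zero if some tuple is empty. Both $\tau_t$ and conjugation by $G(t)$ commute with $\Delta_*$. We apply the iterated reduced coproduct to Lemma \ref{lem:res} and take the terms of lowest depth. These are linear in $y(t-x)^{-1}$, and we obtain
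\begin{equation}\label{eq:cyc}
\sum_{i=1}^p\Big(\Sigma(a_i';\mathbf a_1;\ldots;\mathbf a_i\setminus a_i';\ldots;\mathbf a_p)-\Sigma(a_i'';\mathbf a_1;\ldots;\mathbf a_i\setminus a_i'';\ldots;\mathbf a_p)\Big)=0,
\end{equation}
where $a_i'$ and $a_i''$ are the first and last entries of $\mathbf a_i$.

\smallskip
\emph{Case 1: $\Sigma$ has total depth $p$.} By \eqref{eq:cyc}, $\Sigma(v_0;v_1;\ldots;v_p)$ is symmetric in all $p+1$ variables. It is translation invariant of degree $n-p>0$. Write $\Sigma=\sum_{k\le K}v_1^k\Sigma_k$ with $\Sigma_K\ne0$. By the description of $\Pi_1$, either $K\le2$, or $K\ge4$ is even and $\Sigma_{K-1}$ vanishes for $v_0=0$.

In the second case, $\Sigma_{K-1}$ vanishes whenever one of its $p\ge2$ variables does. Translating these variables by $t$ changes it to $\Sigma_{K-1}-Kt\Sigma_K$. For generic values, this affine function of $t$ has at least two zeros. So $\Sigma_K=0$, which is impossible.

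Thus $K\le2$. Take a monomial of $\Sigma$ with the largest number $b$ of exponents $2$, and let $a$ be its number of exponents $0$. The equation $\sum_iD_i\Sigma=0$ shows that it has no exponent $1$. So $b\ge1$ and $a+b=p+1\ge3$. Let $c_j$ be the coefficient of the monomials with $2j$ exponents $1$ and $b-j$ exponents $2$. The same equation gives, successively for $j=0,\ldots,b-1$,
\[
2(2j+1)c_j+(a-j)c_{j+1}=0 .
\]
Hence $a\ge b$ and $c_1\ne0$. In particular $a\ge2$, so $\Sigma$ has a monomial that is free of $v_0$ and has two exponents $1$. This contradicts \eqref{eq:forbid}.

\smallskip
\emph{Case 2: $\Sigma$ has total depth greater than $p$.} Suppose that $p\ge3$ and that factors of depth one occur. Take $\mathbf a_p$ to be a single variable, and extract the coefficient of the highest power of it that occurs in any component. The result is a nonzero symmetric tensor with $p-1$ factors, of total depth greater than $p-1$, which satisfies \eqref{eq:forbid} and \eqref{eq:cyc}. Repeating this, we may assume that $p=2$ or that no factor has depth one.

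Let $r\ge2$ be the largest depth of a factor. Write the part of $\Sigma$ whose first factor has depth $r$ as $\sum_jf_j\otimes\Sigma_j$, with linearly independent $f_j\in\Pi_r$ and linearly independent $\Sigma_j$. If $\mathbf a_1$ has length $r+1$, only the term $i=1$ survives in \eqref{eq:cyc}. By Lemma \ref{lem:cyclic}(1), $f_j\in\mathfrak l_r$ and $D_0\Sigma_j=0$. Now $D_0$ maps each $\mathfrak l_s$ injectively to polynomials of degrees that do not occur in $\Pi_s$. Hence $\Sigma_j$ has no factor in any $\mathfrak l_s$, so its factors have depth one or equal $q$. By \eqref{eq:forbid}, we must have $p=2$. The part in question is then $f\otimes1$ or $f\otimes q$, with $0\ne f\in\mathfrak l_r$, where $1$ encodes $e_1$. The second case requires $r\ge3$, because $\Sigma$ is symmetric.

For $\mathbf a=(a_1,\ldots,a_r)$, put
\[
B(\mathbf a;\mathbf b)=\Sigma(a_1;a_2,\ldots,a_r;\mathbf b)-\Sigma(a_r;a_1,\ldots,a_{r-1};\mathbf b).
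\]
In the case $f\otimes1$, equation \eqref{e q:cyc} reads
\begin{equation}\label{eq:two}
B(\mathbf a;b_1,b_2)+f(b_1;\mathbf a)-f(b_2;\mathbf a)=0 .
\end{equation}
Apply $\partial^2/\partial b_1\partial b_2$. If $r=2$, we get $D_0D_1D_2f=0$, contradicting Lemma \ref{lem:cyclic}(2). If $r\ge3$, parts (1) and (2) of that lemma show that the component of $\Sigma$ of depths $(r-1,2)$ is $f'\otimes q$ for some $f'\in\Pi_{r-1}$. The weight of $f'$ is two less than that of $f$, so it is at least $5$ and $f'$ is cyclic. Then $B=0$, and \eqref{eq:two} gives $D_0f=0$, a contradiction.

In the case $f\otimes q$, equation \eqref{eq:cyc} reads
\[
B(\mathbf a;b_1,b_2,b_3)+(b_3-b_2)f(b_1;\mathbf a)-(b_2-b_1)f(b_3;\mathbf a)=0 .
\]
The operators $\partial^2/\partial b_2^2$ and $\partial^3/\partial b_1\partial b_2\partial b_3$ kill the last two terms. By parts (1) and (3) of Lemma \ref{lem:cyclic}, the component of $\Sigma$ of depths $(r-1,3)$ is zero. So $B=0$, and setting $b_2=b_1$ gives $f=0$. This is the final contradiction.
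\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{Prop}\label{prop:J}
We have $J\subset\mathcal R_\sh$.
\end{Prop}
\begin{proof}
We use induction on the weight $n$. Since $J=J^0\sh\h^1$, Proposition \ref{prop:low} settles the case $n\le5$. Let $n\ge6$, and let $\mathcal C$ be the weight $n$ part of $\mathcal R_\sh^\perp+\cK$. We must show that $\mathcal C\subset\cK$.

By the induction hypothesis and Proposition \ref{prop:low}, the elements of $\mathcal C$ kill $J\sh yA$ and $\epsilon\sh\epsilon$. Proposition \ref{prop:K}(4) gives
\[
\mathcal C\subset\cK+\pi\LL_n .
\]
By Propositions \ref{prop:rad} and \ref{prop:K}(1), $\sigma^\vee\mathcal C$ lies in $\mathcal R_*^\perp+\cK$, and hence in $\mathcal C$. The space $\mathcal R_*^\perp$ is a $\Delta_*$-subcoalgebra. In weights less than $n$, it is contained in $\mathcal R_\sh^\perp\subset\cK$. So the $*$-derivatives of all elements of $\sigma^\vee\mathcal C$ lie in $\cK$.

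It remains to treat an element $\pi\psi\in\mathcal C$ with $\psi\in\LL_n$. By \eqref{eq:prim},
\[
S\pi\psi=-\sigma^\vee\pi\psi\in\sigma^\vee\mathcal C\subset\cK+\pi\LL_n .
\]
We apply Proposition \ref{prop:shuffle} to $\iota=\theta[\psi,y]$. By Lemma \ref{lem:inertia}(2), the element $S\pi\psi$ is $\Delta_\sh$-primitive and $[y,\psi]\in[z,A]$. Using \eqref{eq:prim} again, we find that $\pi\psi=-\sigma^\vee S\pi\psi$ also lies in $\sigma^\vee\mathcal C$. All hypotheses of Proposition \ref{prop:harmonic} now hold. Therefore $\psi\in\dmr$ and $\pi\psi\in\cK$.
\end{proof}

\begin{Th}[Same as Theorem \ref{th:main}]
We have $\cV=\cI$.
\end{Th}
\begin{proof}
Lemma \ref{lem:easy} gives $\cV\subset\cI$, and Proposition \ref{prop:J} gives $J^0\subset\rr_\sh\subset\cV$. Let $a\in\h^0$. By Proposition \ref{prop:K}(2), $a*\epsilon-a\sh\epsilon\in J^0\subset\cV$. By Proposition \ref{prop:pair} and $\sigma\epsilon=2\epsilon$, also $a*\epsilon-2\,a\sh\epsilon\in\cV$. Subtracting, we obtain $a\sh\epsilon\in\cV$. Hence $\cI=J^0+\epsilon\sh\h^0\subset\cV$.
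\end{proof}

\begin{thebibliography}{99}
\bibitem{Br} F.~Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. 157 (2021), 529--572.
\bibitem{Bu} A.~Burmester, \emph{An algebraic approach to multiple $q$-zeta values}, PhD thesis, Universit\"at Hamburg, 2023.
\bibitem{Ec} J.~\'Ecalle, \emph{The flexion structure and dimorphy: flexion units, singulators, generators, and the enumeration of multizeta irreducibles}, in: Asymptotics in Dynamics, Geometry and PDEs; Generalized Borel Summation, Vol.~II, Ed. Norm., Pisa, 2011, 27--211.
\bibitem{EF} B.~Enriquez and H.~Furusho, \emph{Double shuffle Lie algebra and special derivations}, preprint, 2025.
\bibitem{Ho} M.~E.~Hoffman, \emph{Quasi-shuffle products}, J. Algebraic Combin. 11 (2000), 49--68.
\bibitem{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. 142 (2006), 307--338.
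\bibitem{KY} M.~Kaneko and S.~Yamamoto, \emph{A new integral--series identity of multiple zeta values and regularizations}, Selecta Math. 24 (2018), 2499--2521.
\bibitem{Ka} H.~Kawamura, \emph{Ecalle's senary relation and dimorphic structures}, preprint, 2025.
\bibitem{KM} H.~Kawamura and T.~Maesaka, \emph{Kashiwara--Vergne relation for multiple zeta values}, arXiv:2611.37319.
\bibitem{NW} F.~Naef and T.~Willwacher, \emph{Numerical computation of linearized KV and the Deligne--Drinfeld and Broadhurst--Kreimer conjectures}, arXiv:2508.08081.
\bibitem{Ra} G.~Racinet, \emph{Doubles m\'elanges des polylogarithmes multiples aux racines de l'unit\'e}, Publ. Math. IH\'ES 95 (2002), 185--231.
\bibitem{Ren} M.~Ren, \emph{Double shuffle relations and double antipodes}, arXiv:2607.28163.
\bibitem{Re} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
\bibitem{Sc} L.~Schneps, \emph{The double shuffle Lie algebra injects into the Kashiwara--Vergne Lie algebra}, preprint, 2025.
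\bibitem{Ya} S.~Yamamoto, \emph{Multiple zeta-star values and multiple integrals}, RIMS K\^oky\^uroku Bessatsu B68 (2017), 3--14.
\end{thebibliography}

\end{document}
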